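\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hspace*{\fill}Q.E.D.\par\medskip}
\newcommand{\pn}[1]{{\bf P}^{#1}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\Tan}{\mathop{\rm Tan}}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{para}[theorem]{}

\begin{document}
\title{On Hartshorne's conjecture for varieties with no trisecant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth varieties of small codimension with no trisecant lines are shown to be complete intersections of quadrics. This proves Hartshorne's conjecture for them when trisecants are excluded also to first order, and without that proviso in codimension at most $8$.
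\end{abstract}

\section*{Introduction}
A central problem of projective geometry is the conjecture of Hartshorne \cite{Ha}, that a smooth variety $X\subset\pn{n+c}$ of dimension $n>2c$ is a complete intersection. It is open already for $c=2$.

Much more is known when $X$ has equations of low degree. In \cite{La} Landsberg treats varieties whose ideal is generated by quadrics, when $n$ is about $3c$ or larger. In \cite{IR} Ionescu and Russo prove the conjecture for scheme-theoretic intersections of quadrics and classify those with $n=2c$. In \cite{Wa} Watanabe classifies those with $n=2c-1$. Multisecant lines were used in codimension $2$ by Ran \cite{Ra}.

In this note no equations are assumed. We ask only that $X$ have no trisecant lines, and the quadrics are constructed in the course of the proof. A line $\ell$ lying on $X$ is called an {\em infinitesimal trisecant} if the normal bundle of $X$ has a nonzero section along $\ell$ with three zeros. The plan is the following:
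\begin{itemize}
\item Section \ref{ex} contains examples.
\item In section \ref{lines} we study the variety of lines through a general point of $X$. The idea of proving first that this variety is a complete intersection, by the theorems of Faltings and Hwang, is taken from \cite{IR}.
\item In section \ref{noinf} we treat varieties with no infinitesimal trisecants. The main tool is a formula expressing that every tangent line which meets $X$ again lies on $X$.
\item In section \ref{inf} we allow infinitesimal trisecants, and control them by a connectedness argument.
\end{itemize}
The results are collected in the following:

\medskip
\noindent{\sc Main theorem.} {\it Let $X\subset\pn{n+c}$ be a smooth nondegenerate variety of dimension $n$ with no trisecant lines. Then $X$ is a complete intersection of $c$ quadrics in each of these cases:}
\begin{center}
\begin{tabular}{|l|l|c|}\hline
range & infinitesimal trisecants & proof\\ \hline\hline
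$n>2c$ & none through a general point & \ref{P1}\\ \hline
$n>\sqrt3\,(c+1)$ & none & \ref{P2}\\ \hline
$n>2c$ and $c\le 8$ & arbitrary & \ref{P3}\\ \hline
$n>2c$ and $n\ge 3c-6$ & arbitrary & \ref{P3}\\ \hline
\end{tabular}
\end{center}
For $c\ge7$ the second range is larger than Hartshorne's. The theorem falls short of the conjecture for all varieties with no trisecant lines: the case left open is stated in the conclusion.

\section*{Notation}
We work over $\C$, and cohomology has rational coefficients. Intersection theory is used as in \cite{Fu}, and projective bundles parametrize lines.

$X\subset\pn{N}={\bf P}(V)$ is smooth, irreducible and nondegenerate, of dimension $n$, codimension $c$ and degree $d$. Its hyperplane class is $H$, its normal bundle is $\cN$, and $\Tan X$ is the union of its tangent spaces. A {\em trisecant line} is a line not contained in $X$ which meets $X$ in a scheme of length at least $3$.

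Since $\cN(-1)$ is globally generated, on a line $\ell\subset X$ we have $\cN|_\ell=\bigoplus\cO(a_i)$ with all $a_i\ge1$. The line is an infinitesimal trisecant if and only if some $a_i\ge3$.

A hypersurface of degree at least $3$ has trisecant lines. So the theorem is clear for $c\le1$, and we assume $c\ge2$.

\section{Examples}\label{ex}

\begin{para}\label{quad} Intersections of quadrics.\end{para}
A set-theoretic intersection of quadrics has no trisecant lines. A scheme-theoretic one has no infinitesimal trisecants either, because $\cN^*(2)$ is globally generated.

\begin{para} Varieties with Seshadri constant at least $1/2$.\end{para}
Let $E$ be the exceptional divisor of the blow up of $\pn N$ along $X$, and assume that $2H-E$ is nef. A trisecant line would have negative degree. Restricting to $E$ shows that $\cN^*(2)$ is nef, so there are no infinitesimal trisecants. The main theorem thus gives Hartshorne's conjecture for these varieties.

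\begin{para} Projections.\end{para}
Embed an $n$-fold, with degree greater than $2^{2n+2}$, so that every subscheme of length $3$ spans a plane. These planes sweep out a variety of dimension at most $3n+2$. Hence a general projection to $\pn{3n+2}$ has no lines and no trisecant lines. Its degree exceeds $2^c$, so it is not an intersection of quadrics, even as a set.

\begin{para} Two varieties with $n=2c$.\end{para}
The Grassmannian $G(1,4)\subset\pn9$ and the spinor tenfold in $\pn{15}$ are cut out by quadrics and are not complete intersections. So $n>2c$ cannot be replaced by $n\ge 2c$ in the theorem.

\section{The lines through a general point}\label{lines}
From now on $X$ has no trisecant lines, and $n\ge c+2$. By the theorems of Barth and Larsen \cite[3.2]{PAG}, $X$ is simply connected, ${\rm Pic}\,X={\bf Z}H$, and
\begin{equation}\label{barth}
H^i(\pn N)\cong H^i(X)\qquad\mbox{for } i\le n-c .
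\end{equation}
We define integers $e$ and $k$ by
$$c_1(\cN)=(2c-e)H,\qquad k=c-e .$$

\subsection{The varieties of lines}
Let $G$ be the Grassmannian of lines in $\pn N$, and let $\pi:Fl\to G$ be the variety of pairs $(x,\ell)$ with $x\in\ell$. Denote by $\cO(-\alpha)$ and $\cO(-\beta)$ the tautological subbundle and quotient of the universal rank $2$ bundle on $Fl$. Let $F\subset G$ be the scheme of lines on $X$. We have closed subschemes
$$U\subset B\subset T\subset Fl .$$
Here $U=\pi^{-1}(F)$, $T={\bf P}(T_X(-1))$ is the variety of tangent lines, and $B$ is the zero scheme of the second fundamental form. On $T$ the class $\alpha$ is $H$, and $\beta$ is the tautological class.

Every fibre $B_x\subset\pn{n-1}$ is cut out by $c$ quadrics. As there are no trisecant lines, {\em $U$ and $B$ have the same support}.

Let $x\in X$ be general and put $L=U_x\subset\pn{n-1}$. All lines through $x$ are free \cite[II.3]{Ko}, so $L$ is smooth, of pure dimension
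$$\deg N_{\ell/X}=(N-1)-(2c-e)=n-1-k .$$
As a set $L$ is cut out by $c\le n-2$ quadrics. Hence $L$ is connected of positive dimension, it has no trisecant lines, and $e\ge0$. In particular $X$ is a Fano variety. We will use the following theorem of Hwang.

\begin{theorem}\label{hwang}{\rm\cite[Theorem 2.5]{Hw}} Let $X$ be covered by lines, with ${\rm Pic}\,X={\bf Z}H$. If $\dim L\ge (n-1)/2$, then $L$ spans $\pn{n-1}$.
\end{theorem}

\begin{lemma}\label{tangent} The schemes $B_x$ and $L$ are equal if and only if no line through $x$ is an infinitesimal trisecant.
\end{lemma}
\proof Write a line $\ell\in L$ as $x+tv$ in affine coordinates. A first order deformation $v+\varepsilon u$, with $u\in T_xX$, gives the section $s_u=tu$ of $\cN|_\ell$, which vanishes twice at $x$. The deformation is tangent to $B_x$ if and only if $s_u$ vanishes three times at $x$. It is tangent to $L$ if and only if $s_u=0$.

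Now $h^0(\cN|_\ell(-2x))=\sum(a_i-1)=k$ is the codimension of $L$. So every section vanishing twice at $x$ is of the form $s_u$. Therefore $T_\ell B_x=T_\ell L$ if and only if $H^0(\cN|_\ell(-3x))=0$. Since $L$ is smooth and has the same support as $B_x$, the lemma follows.\qed

\subsection{Construction of the quadrics}
The first step of the next proof is the prolongation property of fundamental forms, cf. \cite{La}.

\begin{proposition}\label{build} Assume that $n\ge c+4$ or $c=2$. If $L$ is a nondegenerate complete intersection in $\pn{n-1}$, then $e=0$ and $X$ is a complete intersection of quadrics.
\end{proposition}
\proof {\em Step 1.} Let $W=H^0(\cO_X(1))$, and let $W_j(x)$ be the subspace of sections vanishing to order at least $j$ at $x$. Leading terms identify $W_j/W_{j+1}$ with a space of forms of degree $j$ on $T_xX$.

As $x$ is general, an element of $W_{j+1}(x)$ extends to a local family of elements of $W_{j+1}(x')$. Differentiating in $x'$ shows that the partial derivatives of the forms in $W_{j+1}/W_{j+2}$ belong to $W_j/W_{j+1}$.

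A section in $W_2$ vanishes on every line of $X$ through $x$, so the quadrics in $W_2/W_3$ contain $L$. The cubics in $W_3/W_4$ are then singular along $L$. Since $L$ is a complete intersection they lie in $I_L^2$, which is generated in degrees at least $4$. So $W_3/W_4=0$. By the property of derivatives all higher quotients vanish too, and $W_3(x)=0$. Thus
$$N+1\le\dim W\le 1+n+h^0({\cal I}_L(2))\le 1+n+k\le N+1 .$$
It follows that $e=0$, that $W=V^*$, and that the quadrics defining $B_x$ generate the ideal of $L$. By \ref{tangent} all $a_i\le2$ on the lines through $x$. Their sum is $2c$, so $\cE=\cN^*(2)$ is trivial on each of these lines.

{\em Step 2.} We show that $\cE$ is trivial. For $m>0$ a section of $(\bigwedge^r\cE)(-m)$ vanishes on the lines through a general point, hence is zero. So $\cE$ is slope semistable, with $c_1=0$.

Next $c_2(\cE)=\lambda H^2$ for some $\lambda\in\Q$. This follows from (\ref{barth}) if $n\ge c+4$, and from the self-intersection formula $c_2(\cN)=dH^2$ if $c=2$. A smooth curve mapping nontrivially to $L$ gives a ruled surface with a generically finite map to $X$, contracting a section to $x$. The pullback of $\cE$ is trivial on the rulings and on this section, so it is trivial. Hence $\lambda=0$.

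A slope semistable bundle with $c_1=0$ and $c_2\cdot H^{n-2}=0$ is an iterated extension of unitary flat bundles \cite[Theorems 1 and 2]{Si}. As $X$ is simply connected and $H^1(\cO_X)=0$, the bundle $\cE$ is trivial.

{\em Step 3.} Since $\cE\subset V^*\otimes\cO_X(1)$ and $W=V^*$, a section of $\cE$ is a bilinear form $b$ on $V$. It satisfies $b(y,y)=b(y,y')=0$ along every arc $y(t)$ in the punctured cone over $X$. Differentiating the first equality gives $b(y',y)=0$.

So the skew part $a$ of $b$ satisfies $a(y,y')=0$, and therefore also $a(y,y'')=0$. This says that $a(x,\cdot)\in W_3(x)=0$ for general $x$. Hence $b$ is symmetric. The quadric $b(y,y)$ contains $X$, and its differential is twice the given section.

We obtain $c$ quadrics whose differentials generate $\cN^*(2)$. So $X$ is a connected component of the scheme which they define. That scheme is connected, because $c<N$.\qed

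\subsection{A numerical lemma}
Put
$$\omega_j=c_j(\cN(-1))\cdot H^{n-j},\qquad \omega(t)=\sum_{j=0}^c\omega_jt^j .$$
The number $\omega_j$ is the degree of the cycle of points whose tangent space meets a general linear space of codimension $n+j$. It vanishes for $n+j>\dim\Tan X$ and is positive when equality holds. Thus
\begin{equation}\label{tan}
\dim\Tan X=n+\deg\omega .
\end{equation}
The Euler and normal bundle sequences give $c(T_X(-1))^{-1}=(1-H)\,c(\cN(-1))$. Hence, for $j\le n$,
\begin{equation}\label{segre}
\int_T\alpha^{n-j}\beta^{n-1+j}=\mbox{the coefficient of $t^j$ in }(1-t)\,\omega(t).
\end{equation}

\begin{lemma}\label{sym} Let $z$ be a cycle of dimension $2n-2-k$ on $F$. Assume that the class of $\pi^*z$ in $H^{2k}(T)$ is $\beta^kP(\alpha/\beta)$, where $P\in\Q[t]$ is nonzero and $\deg P\le\min(k,n-c-1)$. Then $\dim\Tan X\le n+k$.
\end{lemma}
\proof The polynomial $P(t)(1-t)\omega(t)$ has degree at most $n$. By (\ref{segre}) its coefficient of $t^j$, for $j\le n$, is
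$$\int_{\pi^*z}\alpha^{n-j}\beta^{n-1-k+j}.$$
We have $\pi_*f(\alpha,\beta)=(f(\alpha,\beta)-f(\beta,\alpha))/(\alpha-\beta)$, so the integral changes sign when $\alpha$ and $\beta$ are interchanged. For $j\ge k+2$ the exponent of $\beta$ exceeds $n$, and $\alpha^{n+1}=0$ on $T$. So these coefficients vanish. Therefore $\deg\omega\le k$, and we conclude by (\ref{tan}).\qed

\section{Varieties with no infinitesimal trisecants}\label{noinf}
Note that the hypothesis ``$n\ge c+4$ or $c=2$'' of \ref{build} holds in every range of the main theorem.

\subsection{When $n>2c$}
We use the criterion of Faltings, in the same way as \cite{IR}.

\begin{theorem}{\rm\cite{Fa}} A smooth irreducible subvariety of $\pn r$ which is defined scheme-theoretically by at most $r/2$ equations is a complete intersection.
\end{theorem}

Let $n>2c$. Then $\dim L\ge n-1-c\ge(n-1)/2$, so $L$ is nondegenerate by \ref{hwang}. If no line through $x$ is an infinitesimal trisecant, then by \ref{tangent} the scheme $L$ is defined by $c\le(n-1)/2$ quadrics. So it is a complete intersection, and \ref{build} gives:

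\begin{proposition}\label{P1} Let $X$ have no trisecant lines, and no infinitesimal trisecant through a general point. If $n>2c$, then $X$ is a complete intersection of quadrics.
\end{proposition}

\subsection{A formula for tangent trisecants}
Below Hartshorne's range the criterion of Faltings no longer applies to $L$. We replace it by an identity on the whole of $T$. The scheme $F$ may be singular or of excess dimension, so we work with a virtual class. Let $i:U\to T$ be the inclusion.

\begin{lemma}\label{formula} Assume that $X$ has no infinitesimal trisecants. Then there are a cycle $z$ of dimension $2n-2-k$ on $F$ and a class $\gamma\in H^{2e}(U)$ such that
\begin{equation}\label{tri}
d\,\beta^c=i_*(\gamma\cap\pi^*z)\qquad\mbox{in } H^{2c}(T).
\end{equation}
\end{lemma}
\proof Let $ev:Fl\to\pn N$ be the projection. The sheaf $\cR=\pi_*ev^*\cN$ is a vector bundle on $F$, with fibres $H^0(\cN|_\ell)$.

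The ideal $ev^{-1}{\cal I}_X$ is contained in the ideal of $U$. This gives a map $ev^*\cN^*\to\pi^*({\cal I}_F/{\cal I}_F^2)$ on $U$. Since $H^1(\cN|_\ell)=0$, it corresponds to a map
$$\varphi:\cR^*\to{\cal I}_F/{\cal I}_F^2 .$$
This map is surjective. Indeed its cokernel defines a thickening of $F$ in $G$ over which the universal line still lies on $X$, and $F$ is the largest subscheme with that property.

On $U$ let $\cK\subset\pi^*\cR$ be the subbundle, of rank $k$, with fibres $H^0(\cN|_\ell(-2x))$. The subvariety $T\subset Fl$ is defined by the vanishing of the $1$-jets at $x$ of the equations of $X$ along $\ell$. So $N_{T/Fl}|_U=\pi^*\cR/\cK$, and $\varphi$ induces a surjection from $\cK^*$ onto the conormal sheaf of $U$ in $T$.

The normal cone $C$ of $U$ in $T$ is thereby embedded in $\cK$. Its intersection with the zero section is
$$u=\{c(\cK)\cap s(U,T)\}_{2n-1-k}.$$
By \cite[Example 4.2.6]{Fu} we have $s(U,T)=c(N_{T/Fl})\cap s(U,Fl)$, and by flatness $s(U,Fl)=\pi^*s(F,G)$. Therefore
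$$u=\pi^*z,\qquad z=\{c(\cR)\cap s(F,G)\}_{2n-2-k}.$$

Now let $\rho:T'\to T$ be the affine line bundle of triples $(x,\ell,y)$ with $y\in\ell\setminus\{x\}$. Put $U'=\rho^{-1}(U)$, and write $y:T'\to\pn N$ for the third projection. The tautological line of $y$ maps isomorphically onto $\cO(-\beta)$, so $y^*[X]=d\,\rho^*\beta^c$.

As there are no trisecant lines, $y^{-1}(X)$ has the same support as its subscheme $U'$. As there are no infinitesimal trisecants, evaluation at $y$ makes $\rho^*\cK$ a subbundle of $y^*\cN$ on $U'$. Dually, the natural map from $y^*\cN^*$ to the conormal sheaf of $U'$ factors as a composite of surjections through $\rho^*\cK^*$.

By Nakayama's lemma $y^{-1}(X)=U'$ as schemes. Moreover its normal cone $\rho^*C$ lies in the subbundle $\rho^*\cK\subset y^*\cN$. Hence $y^*[X]$ is the image of
$$c_e(y^*\cN/\rho^*\cK)\cap\rho^*u .$$
Pullback by $\rho$ is an isomorphism on the cohomology of $T$ and of $U$. So this Chern class is $\rho^*\gamma$ for some $\gamma\in H^{2e}(U)$, and (\ref{tri}) follows.\qed

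\begin{lemma}\label{lef} The restriction $H^j(T)\to H^j(U)$ is surjective for $j\le n-c-2$.
\end{lemma}
\proof Each fibre of $T\setminus U=T\setminus B\to X$ is a union of $c$ affine open subsets of $\pn{n-1}$. By the Andreotti--Frankel theorem and Mayer--Vietoris, it has no cohomology in degrees above $n+c-2$. By duality it has no compactly supported cohomology in degrees below $n-c$. The Leray spectral sequence gives $H^{j+1}_c(T\setminus U)=0$ for $j\le n-c-2$.\qed

Playing a Lefschetz theorem against a factorization of Chern polynomials is in the spirit of Netsvetaev \cite{Ne}. Here it gives the following.

\begin{lemma}\label{small} Assume that $X$ has no infinitesimal trisecants and that $2e\le n-c-2$. Then $L$ is a complete intersection of $k$ quadrics.
\end{lemma}
\proof The ring $H^*(T)$ is free over $H^*(X)$ on $1,\beta,\dots,\beta^{n-1}$. By \ref{lef} and (\ref{barth}), $\gamma$ is the restriction of $\beta^e\,\Gamma(\alpha/\beta)$ for some $\Gamma\in\Q[t]$ of degree at most $e$. Write the class of $\pi^*z$ as $\sum_{j\le k}u_j\beta^{k-j}$, with $u_j\in H^{2j}(X)$. Since $c<n$, formula (\ref{tri}) reads
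$$\Big(\sum_{j\le k}u_jt^j\Big)\,\Gamma(Ht)=d\qquad\mbox{in } H^*(X)[t].$$
Thus $\Gamma(0)\ne0$, and recursively $u_j=p_jH^j$ with $p_j\in\Q$. As $H^j\ne0$ for $j\le c$, the polynomial $P=\sum p_jt^j$ satisfies $P\,\Gamma=d$ in $\Q[t]$. So $P$ is a nonzero constant, and \ref{sym} gives $\dim\Tan X\le n+k$.

We may assume $k>0$. Consider the second fundamental form at the general point $x$ as a quadratic map $T_xX\to\cN_x$. The generic rank of its differential is $\dim\Tan X-n\le k$. So the closure $Z$ of the image of the induced rational map $\pn{n-1}\dashrightarrow\pn{c-1}$ is irreducible, of dimension at most $k-1$.

By \ref{tangent} the base scheme of this map is $L$. So the map becomes a morphism on the blow up of $L$, and it embeds each exceptional fibre as a linear $\pn{k-1}$. Hence $Z$ is this linear space. The quadrics defining $L$ therefore span a space of dimension $k$.\qed

\subsection{When $n>\sqrt3\,(c+1)$}
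Assume that $X$ has no infinitesimal trisecants and that $n>\sqrt3\,(c+1)$. We argue by induction on $c$, distinguishing two cases.

\medskip
\noindent\underline{case (a)}: $2e\le n-c-2$.\\
By \ref{small}, $L$ is a complete intersection of quadrics. In particular it is nondegenerate, and \ref{build} applies.

\medskip
\noindent\underline{case (b)}: $2e\ge n-c-1$.\\
Here $k<c$, and
$$2(k+1)\le 3(c+1)-n<(\sqrt3-1)\,n .$$
This gives $n>(\sqrt3+1)(k+1)$, that is
$$\dim L=n-1-k>\sqrt3\,(k+1).$$
In particular $\dim L>(n-1)/2$, so $L$ is nondegenerate by \ref{hwang}. By \ref{tangent} and \ref{quad} it has neither trisecant lines nor infinitesimal trisecants. By induction $L$ is a complete intersection. Then \ref{build} gives $e=0$, so this case does not occur.

\medskip
The two cases together yield:

\begin{proposition}\label{P2} Let $X$ have no trisecant lines and no infinitesimal trisecants. If $n>\sqrt3\,(c+1)$, then $X$ is a complete intersection of quadrics.
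\end{proposition}

\section{Varieties with infinitesimal trisecants}\label{inf}
We now assume only that $X$ has no trisecant lines, and that $n>2c$. The scheme $B_x$ may be nonreduced, and then neither the criterion of Faltings nor formula (\ref{tri}) is available.

\subsection{Deforming an infinitesimal trisecant}

\begin{lemma}\label{deform} If a free line on $X$ is an infinitesimal trisecant, then $e\ge3$.
\end{lemma}
\proof Let
$$D={\rm Spec}_{\pn N}\bigoplus_{j\in{\bf Z}}{\cal I}_X^j\,t^{-j},\qquad {\cal I}_X^j=\cO\ \mbox{ for } j\le0,$$
be the deformation to the normal cone. If $z_1,\dots,z_c$ are local equations of $X$, then $D$ is given by $z_i=ts_i$. It is smooth, and $\{t=0\}$ is the total space of $\cN$. The group $\C^*$ acts, scaling $t$ with weight $1$ and the $s_i$ with weight $-1$. Let $D'\to\pn1$ be the bundle with fibre $D$ associated to $\cO_{\pn1}(3)$.

A section of $D'$ is a triple $(f,\xi,s)$. Here $f:\pn1\to\pn N$ is a morphism, $\xi\in H^0(\cO_{\pn1}(3))$, and $s$ is a compatible system of local solutions of $z_i\circ f=\xi s_i$. When $\xi=0$, this means that $f$ maps into $X$ and that $s\in H^0(f^*\cN\otimes\cO(-3))$.

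Let $f_0$ parametrize the given line $\ell$, and let $\Sigma$ be the germ of the scheme of sections at $(f_0,0,0)$. The vertical tangent bundle along this section is
$$T_X|_\ell\oplus\cN|_\ell(-3)\oplus\cO(3).$$
Since $\ell$ is free, the germ $M$ of ${\rm Hom}(\pn1,X)$ at $f_0$ is smooth, of dimension $m=\chi(T_X|_\ell)$. Also $\chi(\cN|_\ell(-3))=-e$. So the vertical tangent bundle has
$$h^0-h^1=m-e+4 .$$
By \cite[II.1]{Ko}, $\Sigma$ is defined by at most $h^1$ equations in a smooth germ of dimension $h^0$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}, such a germ cannot be disconnected by removing a closed subset of dimension less than $h^0-h^1-1$.

For a section in $\Sigma$ the map $f$ parametrizes a line. If $\xi\ne0$, this line meets $X$ in length at least $3$. It therefore lies on $X$, and then $s=0$. So $\Sigma$ is, as a set, the union of the closed subsets
$$\Sigma_1=\{s=0\}=M\times H^0(\cO(3)),\qquad \Sigma_2=\{\xi=0\},$$
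and their intersection is $M$. Clearly $\Sigma_1\ne M$, and $\Sigma_2\ne M$ because $H^0(\cN|_\ell(-3))\ne0$. Thus $M$ disconnects $\Sigma$, and $m\ge m-e+3$.\qed

\subsection{The cases $n\ge3c-6$ and $c\le8$}
Since $n>2c$, the secant variety of $X$ is $\pn N$ by Zak's theorem on linear normality. It equals $\Tan X$ by the theorem of Fulton and Hansen; see \cite[3.4]{PAG} for both results. We go through the values of $e$.

\medskip
\noindent\underline{case (a)}: $e\le2$.\\
By \ref{deform} no line through a general point is an infinitesimal trisecant. So $X$ is a complete intersection of quadrics by \ref{P1}.

\medskip
\noindent\underline{case (b)}: $e\ge3$ and $2k\le n-c$.\\
Let $z$ be the component of $F$ which contains the lines through a general point. It has dimension $2n-2-k$. By (\ref{barth}) the class of $\pi^*z$ in $T$ is $\beta^kP(\alpha/\beta)$ for some $P\in\Q[t]$. Here $P(0)=\deg L>0$, and $\deg P\le k<n-c$. Lemma \ref{sym} gives $\dim\Tan X\le n+k<N$, a contradiction.

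\medskip
If $n\ge3c-6$, then $e\ge3$ implies $2k\le2c-6\le n-c$, so these two cases are exhaustive. For $c\le8$ the only pair with $2c<n<3c-6$ is $(n,c)=(17,8)$, and there case (b) covers $e\ge4$. One possibility is left.

\medskip
\noindent\underline{case (c)}: $n=17$, $c=8$, $e=3$.\\
Here $L\subset\pn{16}$ has dimension $11$ and codimension $5$. It has no trisecant lines, and it is nondegenerate by \ref{hwang}. It lies in the range just treated, so it is a complete intersection. Then \ref{build} gives $e=0$, a contradiction.

\medskip
This completes the proof of:

\begin{proposition}\label{P3} Let $X$ have no trisecant lines, and let $n>2c$. If $c\le8$ or $n\ge3c-6$, then $X$ is a complete intersection of quadrics.
\end{proposition}

In particular Hartshorne's conjecture holds in codimension at most $8$ for smooth varieties which are only set-theoretically cut out by quadrics.

\section*{Conclusion}
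Propositions \ref{P1}, \ref{P2} and \ref{P3} make up the main theorem. Since $-K_X=(n-c+1+e)H$, the arguments above also describe what remains.

\begin{proposition} Suppose that $X$ has no trisecant lines, that $n>2c$, and that $X$ is not a complete intersection. Then $c\ge9$ and $n\le3c-7$, the variety $X$ is Fano of index at least $n-c+4$, and an infinitesimal trisecant passes through its general point.
\end{proposition}

Hartshorne's conjecture predicts that there is no such variety. We have not been able to exclude it. The first case not covered is $n=19$, $c=9$.

\end{document}
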